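# Entropic Uncertainty over Many Random Bases: A Spin Glass Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest total Shannon entropy that a state of $\mathbb C^N$ can produce when it is measured in $L$ independent Haar-distributed bases, as $N$ and $L$ grow at arbitrary relative speeds. Sharp asymptotics were known for fixed $L$ only, and the bounds for growing $L$ left a gap of order $L$. We give one formula, with error $o(\sqrt L)$, that covers all regimes. It involves the ground state energy of a spherical spin glass and has a phase transition at $L=\ln^2N/(1+\pi^2/6)$. Below this threshold the formula is elementary. For $L>100\ln^2N$, the optimal states are delocalized in every basis. We apply the result to the number of bases needed for a prescribed uncertainty and to information locking. The analysis conditions on the few basis vectors on which a state can concentrate and compares the remaining Haar randomness with a Gaussian field.

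## I. Introduction

Consider $L$ projective measurements on a quantum system of dimension $N$, and the quantity
$$M_{N,L}=\min_{x\in\mathbb S}\ \sum_{l=1}^L H(U_lx) \tag{1}$$
where

- (i) $\mathbb S$ is the unit sphere of $\mathbb C^N$,
- (ii) $U_1,\dots,U_L$ are independent Haar unitary matrices of size $N$,
- (iii) $u_{l1},\dots,u_{lN}$ is the $l$th measurement basis, so that $(U_lx)_i=\langle u_{li},x\rangle$,
- (iv) $H(y)=-\sum_i|y_i|^2\ln|y_i|^2$ is the entropy of the outcome.

For a fixed state $x$, each term of (1) has mean [1]
$$h_N=\sum_{j=2}^N\frac1j=\ln N-1+\gamma+O(1/N),$$
where $\gamma$ is Euler's constant. We also set $\theta_{N,L}=\ln N/\sqrt L$.

*Remark 1:* Since entropy is concave, the minimum over mixed states is also $M_{N,L}$. Thus $M_{N,L}$ is the optimal constant in the entropic uncertainty relation for these measurements.

Our aim is to find how far below $Lh_N$ one can go by choosing the state after seeing the bases. Earlier work deals with two scenarios.

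### A. Fixed number of bases

For two bases, the classical bound is that of Maassen and Uffink [2]. Wehner and Winter [3] asked whether $L$ bases can force an average entropy close to $(1-1/L)\ln N$, which is the most one can hope for. Fawzi, Hayden and Sen [4] came close to this with Haar bases. Adamczak, Latała, Puchała and Życzkowski [5] then proved that, with high probability,
$$M_{N,L}\ge (L-1)\ln N-CL, \tag{2}$$
with $C$ independent of $N$ and $L$. The work closest to ours is that of Adamczak, Bednorz, Bednorz and Godlewski [6], who very recently determined the sharp asymptotics of $M_{N,L}$. Their asymptotic statements keep $L$ fixed.

### B. Growing number of bases

In cryptographic applications $L$ grows with $N$. In information locking [7], the choice of basis is a secret key, and $\ln N-M_{N,L}/L$ bounds what an observer without the key can learn. Random bases were introduced for this purpose by Hayden, Leung, Shor and Winter [8], with $L$ polylogarithmic in $N$.

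To our knowledge, (2) is the best estimate in this scenario. It leaves an unknown constant per basis. In particular, it does not show that the minimal average entropy approaches $h_N$, nor how many bases this takes.

### C. Contributions

We prove that, whenever $N,L\to\infty$,
$$M_{N,L}=Lh_N-\sqrt L\,\mathcal E(\theta_{N,L})+o_P(\sqrt L),$$
where $\mathcal E$ is given by a one-dimensional variational problem. We locate the exact point at which $\mathcal E$ stops being elementary, and we determine how much weight the optimal states place on few outcomes.

The proof draws on several known ideas. Large outcome probabilities are controlled by norms of small submatrices, as in [5], [9]. The comparison with a Gaussian field is an interpolation with Stein kernels, in the manner of [10], which we carry out on the unitary group after conditioning on some rows. The resulting field has complex overlaps. We reduce it to a real spherical spin glass by adapting Panchenko's argument for vector spins [11], and then apply the zero-temperature Crisanti–Sommers formula [12], [13].

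Section II states the results, Section III applies them, and Section IV concludes. The proofs occupy the appendices.

**Notations:** $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the operator norm, and $(\cdot)^{\mathsf H}$ the conjugate transpose. The symbols $c,C$ denote absolute positive constants, and $c_R,C_R$ constants that depend on a parameter $R$. The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability. A variable $X$ is *$b$-subgaussian* if $\mathbb P(|X|>t)\le2e^{-t^2/b^2}$ for all $t$. For a set $S$ of pairs $(l,i)$, we denote by $\mathrm{Gram}_S$ the Gram matrix of the vectors $u_{li}$, $(l,i)\in S$, and by $P_S$ the projection onto their span.

## II. Main results

We make a single assumption.

**A1** Both $N$ and $L$ tend to infinity. No relation between them is imposed.

### A. Variational problem

Let
$$\xi(q)=\sum_{p\ge2}\frac{q^{2p}}{p^2(p-1)^2},\qquad \sigma^2=\frac{\pi^2}6-1 .$$
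Partial fractions give $\xi(1)=\pi^2/3-3$, $\xi'(1)=2\sigma^2$ and $\xi''(1)=\pi^2/3+2$.

Let $\mathcal C$ be the set of continuous, positive, concave, nonincreasing functions on $[0,1]$. For $a\in[0,1]$, $\phi\in\mathcal C$ and $\theta\ge0$, define
$$J(a,\phi)=\xi'(a)\phi(a)+\int_a^1\Big(\xi''\phi+\frac1\phi\Big)dq,\qquad g(a)=\frac1{\sqrt2}\inf_{\phi\in\mathcal C}J(a,\phi),$$
$$\mathcal E(\theta)=\max_{0\le a\le1}\big\{\theta a+g(a)\big\}. \tag{3}$$

**Theorem 1 (Solution of the variational problem).** The function $\mathcal E$ is convex, nondecreasing and $1$-Lipschitz. Moreover:

1. For $\theta>0$, we have $\theta\le\mathcal E(\theta)\le\theta+\sigma^2/\theta$. The upper bound is an equality if and only if $\theta\ge\theta_c:=\sqrt{1+\pi^2/6}$.
2. For $\theta\le1/10$, we have $\mathcal E(\theta)=\mathcal E(0)$, and $1.22\le\mathcal E(0)\le1.402$.

*Proof:* See Appendix C.

### B. Minimal entropy

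**Theorem 2 (Optimal uncertainty relation).** Under **A1**,
$$\frac{Lh_N-M_{N,L}}{\sqrt L}-\mathcal E(\theta_{N,L})\longrightarrow0\quad\text{in probability.}$$

*Proof:* See Appendix A.

Combining the two theorems gives the following.

**Corollary 1.** Assume **A1**.

1. If $L\le\ln^2N/(1+\pi^2/6)$, then
$$M_{N,L}=Lh_N-\ln N-\Big(\frac{\pi^2}6-1\Big)\frac L{\ln N}+o_P(\sqrt L).$$
If $L/\ln^2N$ tends to a larger constant, this expression underestimates $M_{N,L}$ by an amount of order $\sqrt L$.
2. If $L\ge100\ln^2N$, then $M_{N,L}=Lh_N-\mathcal E(0)\sqrt L+o_P(\sqrt L)$.

*Remark 2:* Formula (3) describes a competition between two effects. Placing weight $a$ on one basis vector lowers the entropy in that basis by about $a\ln N$. The remaining weight can exploit the fluctuations of all $L$ entropies, which gains $g(a)\sqrt L$. The gains are comparable when $L$ is of order $\ln^2N$.

**Theorem 3 (Optimal states).** Assume **A1**, and suppose that $\theta_{N,L}\to\theta\in(0,\infty)$, where $\mathcal E$ is differentiable at $\theta$. Let $W(x)$ be the sum of the $\lfloor N/L^3\rfloor$ largest among the $NL$ numbers $|\langle u_{li},x\rangle|^2$. Then $W(x)\to\mathcal E'(\theta)$ in probability, uniformly over the minimizers $x$ of (1). The limit is $1-\sigma^2/\theta^2$ for $\theta>\theta_c$ and $0$ for $\theta<1/10$.

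*Proof:* See Appendix D.

## III. Applications

### A. Number of bases for a prescribed uncertainty

Suppose that every state must have average entropy at least $h_N-\varepsilon$, where $0<\varepsilon=\varepsilon_N=o(\ln N)$. By Theorem 2, the minimal average entropy is $h_N-(1+o_P(1))D(L)$, with $D(L)=\mathcal E(\theta_{N,L})/\sqrt L$.

Let $L_\varepsilon$ solve $D(L)=\varepsilon$. Then $L_\varepsilon\ge\ln N/\varepsilon\to\infty$. Since $\sqrt L\,D(L)$ is nonincreasing in $L$, the threshold is sharp: for fixed $\eta\in(0,1)$, with probability tending to one, $\lceil(1+\eta)L_\varepsilon\rceil$ bases meet the requirement and $\lfloor(1-\eta)L_\varepsilon\rfloor$ bases do not. Theorem 1 gives
$$L_\varepsilon=\frac{\ln^2N}{\varepsilon\ln N-\sigma^2}\quad\text{if }\ \varepsilon\ln N\ge\frac{\pi^2}3,\qquad\qquad L_\varepsilon=\frac{\mathcal E(0)^2}{\varepsilon^2}\quad\text{if }\ \varepsilon\ln N\le0.12 .$$

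### B. Information locking

A uniform message $i$ is encoded in the state $u_{li}$, where $l$ is a uniform key. Let $I_{\rm acc}$ be the largest mutual information between $(l,i)$ and the outcome of a measurement of this state.

**Corollary 2.** Under **A1**,
$$I_{\rm acc}\le\ln N-h_N+\frac{\mathcal E(\theta_{N,L})+o_P(1)}{\sqrt L}.$$
If in addition $L=o(\ln^2N)$, then
$$I_{\rm acc}=1-\gamma+\frac{\ln N}L+o_P(L^{-1/2}),$$
and measuring in the first basis attains this value.

*Proof:* See Appendix D.

In the second regime, guessing the key is therefore an asymptotically optimal attack, both for the constant term and for the excess $\ln N/L$.

## IV. Conclusions

We have determined the optimal entropic uncertainty relation for a growing number of Haar bases up to $o(\sqrt L)$, and we have identified a phase transition at $L=\ln^2N/(1+\pi^2/6)$. Our argument gives no rate for the error term. We have not found a closed form for $\mathcal E$ below $\theta_c$. For $L$ of order $\ln^2N$ or larger, we do not know whether the upper bound on $I_{\rm acc}$ is attained.

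## Appendix A: Proof of Theorem 2

Define
$$Y(x)=L^{-1/2}\Big(Lh_N-\sum_lH(U_lx)\Big).$$
We must show that $\max_xY(x)-\mathcal E(\theta_{N,L})\to0$ in probability.

### A. Sketch of the proof

Step 1 splits $Y$ into a smooth part $Z$ and a contribution from very large outcome probabilities. The latter is essentially $\theta_{N,L}|P_Sx|^2$ for a small set $S$ of basis vectors.

Step 2 conditions on these vectors. The projection $P_S$ becomes deterministic, the other rows remain Haar distributed on their orthogonal complements, and $Z$ can be replaced by a Gaussian field. The Gaussian problem is solved in Appendix B. Step 3 collects the estimates.

### B. Complete proof

**Step 1: Separation of the large probabilities**

Let $\Phi(r)=r^2\ln r^2$. For $y\in\mathbb S$, we have $\ln N-H(y)=N^{-1}\sum_i\Phi(\sqrt N|y_i|)$.

Fix $R\ge2$ and assume $L^2\ge R$. Let $\chi$ vanish on $[1/R,\infty)$ and satisfy $\chi'(r)=4r\ln(rR)$ on $(0,1/R]$, so that $|\chi'|\le2/R$. For $w\in\mathbb C$, set
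$$\psi(w)=\Phi(|w|)-\chi(|w|)-2\int_R^\infty(|w|-s)_+^2\frac{ds}s .$$
Since $\Phi'''(r)=4/r$, the function $\psi$ is a quadratic polynomial in $|w|$ for $|w|\ge R$. It is affine in $|w|^2$ for $|w|\le1/R$. Hence $\nabla\psi$ is $C_R$-Lipschitz and vanishes at $0$.

For a vector $y$ with at most $N$ coordinates, put $f(y)=N^{-1}\sum_i\psi(\sqrt Ny_i)$. On the unit ball, $f$ and $\nabla f$ are bounded by $C_R$ and are $C_R$-Lipschitz. Define
$$Z(x)=\frac1{\sqrt L}\sum_l\big(f(U_lx)-\mathbb Ef(U_lx)\big),\qquad T_s(x)=\sum_{l,i}\Big(|\langle u_{li},x\rangle|-\frac s{\sqrt N}\Big)_+^2 .$$
Then
$$\sqrt L\,Y=\sqrt L\,Z+X_\chi+2\int_R^\infty(T_s-\mathbb ET_s)\frac{ds}s, \tag{4}$$
where $X_\chi(x)$ is the centered version of $N^{-1}\sum_{l,i}\chi(\sqrt N|\langle u_{li},x\rangle|)$. This sum is a $2\sqrt L/R$-Lipschitz function of $(U_lx)_l$. By Lemma 3, $\mathbb E\sup_x|X_\chi|\le C\sqrt L/R$.

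*The range $R\le s\le L^2$.* We have $\mathbb P(N|\langle u_{li},x\rangle|^2>t)=(1-t/N)_+^{N-1}\le e^{-t/2}$, and therefore $\mathbb ET_s\le2Le^{-s^2/2}$.

The function $\sqrt{T_s}$ is the distance from $(U_lx)_l$ to a product of discs, so it is $1$-Lipschitz in that vector. Put $\mu_s=\mathbb E\sqrt{T_s(x)}$ and $B_s=\sup_x|\sqrt{T_s(x)}-\mu_s|$. Lemma 3 gives $\mathbb EB_s^2\le C$. As $|T_s-\mu_s^2|\le2\mu_sB_s+B_s^2$, we obtain
$$\mathbb E\sup_x|T_s-\mathbb ET_s|\le C\big(\sqrt Le^{-s^2/4}+1\big).$$
This range thus contributes at most $C(\sqrt L/R+\ln L)$ to the expected supremum in (4).

*The range $s>L^2$.* The integral of $\mathbb ET_s$ is bounded by $C$. If $N\le L^4$, then $T_s=0$ throughout this range, and we set $\mathcal S=\{\emptyset\}$.

If $N>L^4$, let $k=\lfloor N/L^3\rfloor$, and let $\mathcal S$ be the family of sets $S$ with $1\le|S|\le k$. In both cases, put
$$A(x)=\max_{S\in\mathcal S}|P_Sx|^2,\qquad\theta'=\frac{(\ln N-4\ln L)_+}{\sqrt L}.$$
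Note that $\theta_{N,L}-\theta'\to0$.

Let $L^2\le s\le\sqrt N$. The $NL$ outcome probabilities sum to $L$, so at most $j(s)=\lfloor NL/s^2\rfloor\le k$ terms of $T_s(x)$ are nonzero. With $\Delta_j=\max_{|S|\le j}\|\mathrm{Gram}_S-I\|$, it follows that
$$|\langle u_{11},x\rangle|^2-\frac{2s}{\sqrt N}\le T_s(x)\le A(x)+\Delta_{j(s)} .$$
Since $L\le\sqrt s$, Lemma 4 gives $\mathbb E\Delta_{j(s)}\le Cs^{-1/2}$. In particular, $\mathbb E\Delta_k\le C/L$.

We integrate these inequalities against $2\,ds/s$ and return to (4). There is a random variable $\varrho\ge0$, with $\mathbb E\varrho\le C(1/R+\ln L/\sqrt L)$, such that for all $x\in\mathbb S$
$$Z(x)+\theta'|\langle u_{11},x\rangle|^2-\varrho\ \le\ Y(x)\ \le\ Z(x)+\theta'A(x)+\varrho. \tag{5}$$

**Step 2: Comparison with a Gaussian field**

Fix $\theta\ge0$, with $\theta=0$ if $N\le L^4$. We prove that, with probability tending to one,
$$\max_{S\in\mathcal S}\Big|\max_x\big(Z(x)+\theta|P_Sx|^2\big)-\mathcal E(\theta)\Big|\le\frac CR. \tag{6}$$

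*The Gaussian fields.* Let $c_p$ and $c_{R,p}$ be the coefficients of $\Phi$ and $\psi$, viewed as functions of $t=|w|^2$, in the basis of Laguerre polynomials $\mathsf L_p$. These are orthonormal for $e^{-t}dt$. Differentiating
$$\int_0^\infty t^\alpha\mathsf L_p(t)e^{-t}dt=\frac{\Gamma(\alpha+1)}{p!}\prod_{j=0}^{p-1}(j-\alpha)$$
at $\alpha=1$ gives $c_p=1/(p(p-1))$ for $p\ge2$.

Let $G_p$ be independent centered Gaussian fields on $\mathbb S$ with covariances $|\langle x,x'\rangle|^{2p}/N$, and set
$$G=\sum_{p\ge2}c_pG_p,\qquad G^R=\sum_{p\ge2}c_{R,p}G_p .$$
Their covariances are $\xi(|\langle x,x'\rangle|)/N$ and $\xi_R(|\langle x,x'\rangle|)/N$, where $\xi_R(q)=\sum_{p\ge2}c_{R,p}^2q^{2p}$.

For a standard complex Gaussian variable $w$, the Laguerre differential equation gives
$$\sum_{p\ge1}p\,(c_p-c_{R,p})^2=\tfrac14\,\mathbb E\big|\nabla\big(\Phi(|\cdot|)-\psi\big)(w)\big|^2\le C/R^2 .$$
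By Lemma 3,
$$\mathbb E\sup_x|G-G^R|\le C/R. \tag{7}$$

Fix a $\delta$-net $\mathcal N$ of $\mathbb S$ with $|\mathcal N|\le(3/\delta)^{2N}$. By Lemma 3, replacing $\mathbb S$ by $\mathcal N$ changes the maxima for $Z$ and $G^R$ by at most $2\theta\delta$ plus a variable that does not depend on $S$ and has mean at most $C_R\delta\sqrt{\ln(6/\delta)}$.

*Conditioning.* Fix $S\in\mathcal S$. Condition on the vectors indexed by $S$, and write $\mathbb E_S$ for the conditional expectation. We work on the event $\|\mathrm{Gram}_S-I\|\le1$.

Let $k_l$ of these vectors belong to the $l$th basis, let $P_l$ project onto their span, and put $N_l=N-k_l\ge N(1-L^{-3})$. Then
$$\sum_l|P_lx|^2\le2\qquad(x\in\mathbb S). \tag{8}$$
The remaining rows of $U_l$ form a matrix $V_lK_l$. Here $K_l$ is fixed by the conditioning and satisfies $K_l^{\mathsf H}K_l=I-P_l$, and the $V_l$ are independent Haar unitaries of size $N_l$. Set
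$$F_{l,x}=f(V_lK_lx)-\mathbb E_Sf(V_lK_lx),\qquad Z^S(x)=L^{-1/2}\sum_lF_{l,x}.$$

The rows in $S$ contribute at most $C_R(k_l/N+|P_lx|^2)$ to $f(U_lx)$. The two centerings differ by at most the same amount. To see this, let $y$ be uniform on the unit sphere of $\mathbb C^{N_l}$. The function $m(v)=\mathbb E\psi(\sqrt{Nv}\,y_1)$ is bounded and $C_R$-Lipschitz on $[0,1]$. The conditional mean is $(N_l/N)\,m(1-|P_lx|^2)$. The unconditional mean is $\mathbb E\,m(B)$, where $B\in[0,1]$ is the weight of a uniform vector of $\mathbb S$ on $N_l$ coordinates, so that $\mathbb E(1-B)=k_l/N$. By (8),
$$\sup_x|Z-Z^S|\le C_R/\sqrt L. \tag{9}$$

*Stein kernel.* As $f$ is invariant under phases, we may take $V_l\in SU(N_l)$. Let $\mathsf P_t$ be the heat semigroup of this group for the Hilbert–Schmidt metric. The Ricci curvature is $N_l/2$, so $\|\nabla\mathsf P_tF\|_\infty\le e^{-N_lt/2}\|\nabla F\|_\infty$ [14], [15]. Define
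$$\Gamma_l(x,x')=\int_0^\infty\langle\nabla\mathsf P_tF_{l,x},\nabla F_{l,x'}\rangle\,dt,\qquad\Gamma=\frac1L\sum_l\Gamma_l .$$
For every Lipschitz function $\Psi$ of $V_l$, integration by parts gives
$$\mathbb E_S[F_{l,x}\Psi]=\int_0^\infty\mathbb E_S\langle\nabla\mathsf P_tF_{l,x},\nabla\Psi\rangle\,dt. \tag{10}$$
In particular, $\mathbb E_S\Gamma_l(x,x')=\mathbb E_S[F_{l,x}F_{l,x'}]$.

We claim that, uniformly in $S$ and in the conditioning,
$$\mathbb E_S\max_{x,x'\in\mathcal N}\big|N\Gamma(x,x')-\xi_R(|\langle x,x'\rangle|)\big|\to0. \tag{11}$$

Consider first the mean of $N\Gamma$. By (8), all but $4\sqrt L$ indices $l$ satisfy $|P_lx|^2,|P_lx'|^2\le L^{-1/2}$. Lemma 5 applies to these indices, and $|N\mathbb E_S\Gamma_l|\le C_R$ for the others. Hence $N\mathbb E_S\Gamma(x,x')-\xi_R(|\langle x,x'\rangle|)\to0$ uniformly.

For the fluctuations, cut the integral defining $\Gamma_l$ at $t=(\ln L)/N$. The tail contributes at most $C_RL^{-1/4}$ to $N\Gamma_l$.

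To treat the remaining part, write $y=V_lK_lx$. The gradient of $F_{l,x}$, translated to the identity, is the orthogonal projection of $\nabla f(y)y^{\mathsf H}$ onto $\mathfrak{su}(N_l)$. It is therefore bounded and $C_R$-Lipschitz in $V_l$. The same holds for $\mathsf P_tF_{l,x}$, since $\mathsf P_t$ replaces $f$ by an average of functions $f(Q\,\cdot)$ with $Q$ unitary.

The truncated version of $N\Gamma(x,x')$ is thus $C_R\ln L/\sqrt L$-Lipschitz in $(V_1,\dots,V_L)$. By Lemma 2, its expected maximal deviation over $\mathcal N^2$ is at most $C_R\ln L\sqrt{\ln(3/\delta)/L}$. This proves (11).

*Interpolation.* Take $G^R$ independent of the bases. For $\beta>0$ and $t\in[0,1]$, let
$$\Lambda(t)=\frac1{\beta N}\,\mathbb E_S\ln\sum_{x\in\mathcal N}\exp\Big(\beta N\big(\sqrt t\,Z^S(x)+\sqrt{1-t}\,G^R(x)+\theta|P_Sx|^2\big)\Big).$$
Let $\langle\cdot\rangle_t$ denote the average over two independent samples $x,x'$ from the corresponding Gibbs measure. Put $d(x,x')=N\Gamma(x,x')-\xi_R(|\langle x,x'\rangle|)$. Applying (10) and Gaussian integration by parts to the Gibbs weights yields
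$$\Lambda'(t)=\frac\beta2\,\mathbb E_S\big\langle d(x,x)-d(x,x')\big\rangle_t .$$
By (11), $\Lambda(1)-\Lambda(0)\to0$. Each endpoint is within $2\beta^{-1}\ln(3/\delta)$ of the corresponding expected maximum. Since $\beta$ is arbitrary, we get, uniformly in $S$,
$$\mathbb E_S\max_{\mathcal N}\big(Z^S+\theta|P_Sx|^2\big)-\mathbb E_S\max_{\mathcal N}\big(G^R+\theta|P_Sx|^2\big)\to0. \tag{12}$$

*Union bound.* The first maximum in (12) is $C_R$-Lipschitz in $(V_1,\dots,V_L)$. By Lemma 2, it deviates from its conditional mean by more than $\eta$ with probability at most $2e^{-c_RN\eta^2}$.

When $N>L^4$, we have $\ln|\mathcal S|\le k\ln(eNL/k)=o(N)$ and $\mathbb P(\Delta_k\le1)\to1$. When $N\le L^4$, the family $\mathcal S$ has one element. In both cases, the deviations tend to zero in probability simultaneously for all $S$.

Combining this with (7), (9), (12) and Theorem 4 of Appendix B, and then letting $\delta\to0$, proves (6).

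**Step 3: Conclusion**

It suffices to consider subsequences along which $\theta'\to\theta\in[0,\infty]$ and either $N\le L^4$ always holds or it never holds.

If $\theta<\infty$, we apply (6) to both sides of (5). The lower bound corresponds to $S=\{(1,1)\}$ when $N>L^4$, and to $S=\emptyset$ otherwise. Letting $R\to\infty$ gives $\max Y\to\mathcal E(\theta)$ in probability.

If $\theta=\infty$, fix $\tau>0$. Since $A\le1$, we have $\theta'A\le\theta'-\tau+\tau A$ once $\theta'\ge\tau$. By (5), (6) and Theorem 1, with probability tending to one,
$$\max Y\le\theta'+\sigma^2/\tau+C/R+\varrho .$$
Conversely, (5) gives $\max Y\ge\theta'+Z(u_{11})-\varrho$. The term $l=1$ of $Z(u_{11})$ is at most $C_R/\sqrt L$ in absolute value. Given $U_1$, the other terms are independent and centered, with total variance at most $C_R/N$. Hence $Z(u_{11})\to0$ in probability.

Letting $\tau,R\to\infty$ gives $\max Y-\theta'\to0$ in probability. Finally, $\mathcal E(\theta_{N,L})-\theta'\to0$ by Theorem 1. ∎

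## Appendix B: Maximum of the Gaussian field

**Theorem 4.** Let $G$ be the centered Gaussian field on $\mathbb S$ with covariance $\xi(|\langle x,x'\rangle|)/N$. Let $P=P_N$ be projections with $1\le\operatorname{rank}P=o(N)$. For every $\theta\ge0$,
$$\mathbb E\max_{x\in\mathbb S}\big(G(x)+\theta|Px|^2\big)\to\mathcal E(\theta).$$

For $\theta=0$ the projection plays no role, so the case $P=0$ used above is also covered. We first show that the imaginary part of the overlap can be ignored.

**Lemma 1.** Let $\zeta$ be an even polynomial with nonnegative coefficients, and let $a\in[0,1]$. Let $X,X'$ be centered Gaussian fields on the unit sphere of $\mathbb C^{N-1}$ with covariances $\kappa(q)/N$ and $\kappa'(q)/N$, where $q=\langle z,z'\rangle$ and
$$\kappa(q)=\zeta(|a+(1-a)q|),\qquad\kappa'(q)=\zeta(a+(1-a)\operatorname{Re}q).$$
Then $\mathbb E\max X-\mathbb E\max X'\to0$.

*Proof:* Take $X,X'$ independent. Fix $\beta>0$ and a $\delta$-net of size at most $(3/\delta)^{2N}$. For $j,p\ge0$ with $j+p\ge1$, let $h_{jp}$ be further independent centered Gaussian fields with covariances $(\operatorname{Re}q)^j|q|^{2p}$. Let $v=(v_{jp})$ have independent entries, uniform on $[1,2]$.

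On the net, consider the Gibbs measure $\langle\cdot\rangle$ and the partition function $\mathcal Z$ of the Hamiltonian
$$\beta N\big(\sqrt t\,X+\sqrt{1-t}\,X'\big)+N^{1/3}\sum_{j,p}2^{-j-p}v_{jp}h_{jp}.$$
Write $\mathbb E$ for the Gaussian expectation, $\mathbb E_v$ for the average over $v$, and $q_{ll'}$ for the overlaps of independent samples $z^1,z^2,\dots$

The perturbation changes $\mathbb E\ln\mathcal Z$ by $O(N^{2/3})$. Since $\kappa(1)=\kappa'(1)$,
$$\Big|\frac d{dt}\frac{\mathbb E\ln\mathcal Z}{\beta N}\Big|=\frac\beta2\big|\mathbb E\langle(\kappa-\kappa')(q_{12})\rangle\big|\le\frac\beta2\,\zeta'(1)\,\mathbb E\langle|\operatorname{Im}q_{12}|\rangle .$$
It is therefore enough to prove that, for each $t$,
$$\mathbb E_v\mathbb E\langle|\operatorname{Im}q_{12}|\rangle\to0. \tag{13}$$
The lemma then follows by dominated convergence in $t$, on letting $\beta\to\infty$ and then $\delta\to0$ with the help of Lemma 3.

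*Ghirlanda–Guerra identities.* We use the standard argument of [16, Ch. 3]. Fix $(j,p)$, and write $h=h_{jp}$, $s=N^{1/3}2^{-j-p}$ and $C_{ll'}=(\operatorname{Re}q_{ll'})^j|q_{ll'}|^{2p}$.

As a function of $u=v_{jp}\in[0,3]$, the quantity $\varphi=\ln\mathcal Z$ is convex and has variance $O(N)$. Its mean $\bar\varphi$ satisfies $\bar\varphi'=us^2(1-\mathbb E\langle C_{12}\rangle)\in[0,6s^2]$. Hence
$$\int_1^2\mathbb E\langle(h-\langle h\rangle)^2\rangle\,du=s^{-2}\big(\bar\varphi'(2)-\bar\varphi'(1)\big)\le6 .$$
Bounding $\varphi'$ by its difference quotients with step $\eta<1$ gives
$$\int_1^2\mathbb E|\varphi'-\bar\varphi'|\,du=O\big(\eta s^2+\sqrt N/\eta\big).$$
We take $\eta=N^{1/4}/s$ and use $\varphi'=s\langle h\rangle$. This yields $\mathbb E_v\mathbb E\langle|h-\mathbb E\langle h\rangle|\rangle=O(N^{1/4})=o(s)$.

Let $F$ be a bounded function of $n\ge2$ samples. Gaussian integration by parts in $\mathbb E\langle Fh(z^1)\rangle-\mathbb E\langle F\rangle\,\mathbb E\langle h\rangle$ now gives
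$$\mathbb E_v\Big|\mathbb E\langle FC_{1,n+1}\rangle-\frac1n\mathbb E\langle F\rangle\,\mathbb E\langle C_{12}\rangle-\frac1n\sum_{l=2}^n\mathbb E\langle FC_{1l}\rangle\Big|\to0. \tag{14}$$

Suppose that (13) fails. Along a subsequence, we can choose $v$ so that $\mathbb E\langle|\operatorname{Im}q_{12}|\rangle$ stays bounded away from zero, while the errors in (14) tend to zero for all $j,p,n$ and all monomials $F$ in the real and imaginary parts of the overlaps.

Pass to a limit in law of the array $(q_{ll'})$. The limit is exchangeable, Hermitian and nonnegative definite, with unit diagonal. Put $\mathbf r_{ll'}=(\operatorname{Re}q_{ll'},|q_{ll'}|^2)$, and let $\nu$ be the law of $\mathbf r_{12}$. By (14), given the overlaps of the first $n$ samples, $\mathbf r_{1,n+1}$ has law
$$\frac1n\Big(\nu+\sum_{l=2}^n\delta_{\mathbf r_{1l}}\Big). \tag{15}$$
By Theorem 6, each of the two coordinates of $\mathbf r$ is ultrametric.

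*Contradiction.* Since $\operatorname{Im}q_{12}$ is not almost surely zero, there are $b>0$ and a closed rectangle $\mathcal B=I_1\times I_2$ such that $\nu(\mathcal B)>0$, the interval $I_1$ has length at most $b^2/4$, and $\mathbf r_{ll'}\in\mathcal B$ implies $|\operatorname{Im}q_{ll'}|\ge b$.

Let $\mathcal B^+$ be the set of points whose first coordinate exceeds $\max I_1$ or whose second coordinate exceeds $\max I_2$. Let $E_n$ be the event that $\mathbf r_{ll'}\in\mathcal B$ for all $l<l'\le n$.

Given $E_n$, by (15) and exchangeability, the event $\mathbf r_{1,n+1}\in\mathcal B$ has probability $(\nu(\mathcal B)+n-1)/n$. Each event $\mathbf r_{l,n+1}\in\mathcal B^+$, $2\le l\le n$, has probability $\nu(\mathcal B^+)/n$. If the first event occurs and none of the others does, ultrametricity implies $E_{n+1}$. As $\nu(\mathcal B^+)\le1-\nu(\mathcal B)$, we obtain
$$\mathbb P(E_{n+1})\ge\nu(\mathcal B)\,\mathbb P(E_n)>0 .$$

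There are thus arbitrarily large families of unit vectors with $\operatorname{Re}q_{ll'}\in I_1$ and $|\operatorname{Im}q_{ll'}|\ge b$ for $l\ne l'$. Every sufficiently large tournament contains a transitive one of any given size. So, for every $m$, we find $2m$ such vectors with $\operatorname{Im}q_{ll'}\ge b$ for all $l<l'$.

Let $y$ and $y'$ be the averages of the first $m$ and the last $m$ of them. Then $|y-y'|^2\le b^2/2+4/m$, whereas
$$b\le\operatorname{Im}\langle y,y'\rangle=\operatorname{Im}\langle y,y'-y\rangle\le|y-y'| .$$
This is impossible for large $m$. ∎

*Proof of Theorem 4:* For a unit vector $e$ and $a\in[0,1]$, let $\mathsf M(a,e)$ be the maximum of $G(\sqrt a\,e+\sqrt{1-a}\,z)$ over unit vectors $z\perp e$. Its law does not depend on $e$. We first show that
$$\mathbb E\,\mathsf M(a,e)\to g(a). \tag{16}$$
Both sides vanish for $a=1$, so let $a<1$.

Truncate the series defining $\xi$ at $p=d\ge2$, and call the result $\xi_d$. By Lemma 3, this changes $\mathbb E\,\mathsf M$ by an amount that tends to zero as $d\to\infty$, uniformly in $N$.

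Lemma 1 replaces the truncated field by a field on the real sphere of $\mathbb R^{2N-2}$, with covariance $\xi_d(a+(1-a)q)/N$. We apply Theorem 5 and substitute $q\mapsto\phi(a+(1-a)q)/(1-a)$ for its test function. The expected maximum converges to $2^{-1/2}\inf_\phi J_d(a,\phi)$, where $J_d$ is $J$ with $\xi_d$ in place of $\xi$. The factor $2^{-1/2}$ arises because the real dimension is asymptotically $2N$.

Finally,
$$0\le J(a,\phi)-J_d(a,\phi)\le(\xi-\xi_d)'(1)\,\phi(a).$$
Also $J_d(a,\phi)\ge c(a)\phi(a)$ with $c(a)>0$ independent of $d$. For $a>0$ this follows from the first term of $J_d$, and for $a=0$ from $\phi(q)\ge(1-q)\phi(0)$. Near-minimizers therefore have bounded $\phi(a)$, and the infima converge as $d\to\infty$. This proves (16).

For the lower bound in the theorem, take $e$ in the range of $P$. Then $|Px|^2\ge a$ on the set defining $\mathsf M(a,e)$.

For the upper bound, write any $x\in\mathbb S$ as $\sqrt a\,e+\sqrt{1-a}\,z$, with $a=|Px|^2$, $e$ in the range of $P$, and $z\perp e$. Move $a$ to a fixed finite grid, and rotate $e$ to a point of a $\delta$-net of the unit sphere of that range. This moves $x$ by at most $C\delta$.

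The net has $e^{o(N)}$ points, and each centered variable $\mathsf M(a,e)$ is $C/\sqrt N$-subgaussian by Gaussian concentration. By (16) and Lemma 3, the upper limit is at most $\mathcal E(\theta)+C(1+\theta)\delta\sqrt{\ln(6/\delta)}$. We conclude by letting $\delta\to0$. ∎

## Appendix C: Proof of Theorem 1

The function $g$ is an infimum of continuous functions, so it is upper semicontinuous and the maximum in (3) is attained. As a maximum of affine functions with slopes in $[0,1]$, $\mathcal E$ is convex, nondecreasing and $1$-Lipschitz. The choice $a=1$ gives $\mathcal E(\theta)\ge\theta$.

*Part 1.* For $a<1$, the best constant test function is $\phi_*=\sqrt{(1-a)/\xi'(1)}$. It gives $g(a)\le2\sigma\sqrt{1-a}$, and hence
$$\theta a+g(a)\le\theta+\frac{\sigma^2}\theta-\theta\Big(\sqrt{1-a}-\frac\sigma\theta\Big)^2 .$$
Thus $\mathcal E(\theta)=\theta+\sigma^2/\theta$ exactly when $a=1-\sigma^2/\theta^2$ is nonnegative and $\phi_*$ minimizes $J(a,\cdot)$.

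The functional $J(a,\cdot)$ is convex. Integration by parts shows that its derivative at $\phi_*$ in the direction $\phi-\phi_*$ is
$$\int_a^1w(q)\,\big(-\phi'(q)\big)\,dq,\qquad w(q)=\xi'(q)-\xi'(1)\frac{q-a}{1-a}.$$
The function $w$ is convex and $w(1)=0$. If $w'(1)\le0$, then $w\ge0$ and $\phi_*$ is optimal. If $w'(1)>0$, then $w<0$ on some interval $(q_0,1)$, and $\phi(q)=2-(q-q_0)_+$ gives a direction of descent.

So $\phi_*$ is optimal if and only if $(1-a)\xi''(1)\le\xi'(1)$. For $a=1-\sigma^2/\theta^2$, this reads $\theta^2\ge\xi''(1)/2=1+\pi^2/6$, which also ensures $a\ge0$.

*Part 2.* Since $\xi''(q)\ge3q^2$, we have $J(0,\phi)\ge2\int_0^1\sqrt{\xi''}\,dq\ge\sqrt3$. The test function $\phi(q)=2.2-1.85q$ gives
$$J(0,\phi)=0.35\,\xi'(1)+1.85\,\xi(1)+\frac{\ln(2.2/0.35)}{1.85}<1.982 .$$
Hence $1.22\le g(0)\le1.402$.

For any $\phi\in\mathcal C$, monotonicity gives $\xi'(a)\phi(a)\le\int_0^a\xi''\phi\,dq$, so that $J(a,\phi)\le J(0,\phi)-a/\phi(0)$. Concavity gives $J(0,\phi)\ge\xi(1)\phi(0)$. We apply both inequalities to near-minimizers of $J(0,\cdot)$, for which $J(0,\phi)\le2$, and obtain
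$$g(a)\le g(0)-\frac{\xi(1)}{2\sqrt2}\,a\le g(0)-\frac a{10}.$$
Therefore $\mathcal E(\theta)=g(0)$ for $\theta\le1/10$. ∎

## Appendix D: Proofs of Theorem 3 and Corollary 2

*Proof of Theorem 3:* Here $N>L^4$ eventually. Fix $\eta\in(0,\theta)$. By Theorem 2, (5) and (6), the following holds with probability arbitrarily close to one if $R$, and then $N$, are large enough. Every minimizer $x$ satisfies
$$Z(x)+\theta A(x)\ge\mathcal E(\theta)-\eta^2,\qquad Z(x)+(\theta\pm\eta)A(x)\le\mathcal E(\theta\pm\eta)+\eta^2 .$$
Subtracting, we find
$$\frac{\mathcal E(\theta)-\mathcal E(\theta-\eta)}\eta-2\eta\le A(x)\le\frac{\mathcal E(\theta+\eta)-\mathcal E(\theta)}\eta+2\eta .$$
Since $|W(x)-A(x)|\le\Delta_k$ and $\mathbb E\Delta_k\le C/L$, letting $\eta\to0$ proves the claim. ∎

*Proof of Corollary 2:* The first part of the argument is that of [7]. Refining a measurement can only increase the information, so we may assume that its elements are $\alpha_mx_mx_m^{\mathsf H}$, with $x_m\in\mathbb S$ and $\sum_m\alpha_m=N$. The mutual information is then
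$$\ln N-\sum_m\frac{\alpha_m}N\cdot\frac1L\sum_lH(U_lx_m)\ \le\ \ln N-\frac{M_{N,L}}L .$$
Theorem 2 gives the upper bound. If $L=o(\ln^2N)$, then $\mathcal E(\theta_{N,L})=\theta_{N,L}+o(1)$.

Measuring in the first basis yields $\ln N-L^{-1}\sum_{l\ge2}\bar H_l$, where $\bar H_l=N^{-1}\sum_iH(U_lu_{1i})$. Given $U_1$, the $\bar H_l$ are independent with mean $h_N$. Their variances are $O(\ln^2N/N)$, by Lemma 2 and the fact that $H$ is $C\ln N$-Lipschitz on $\mathbb S$ [17]. The information obtained is thus
$$\ln N-h_N+\frac{h_N}L+o_P(L^{-1/2}),$$
which matches the upper bound when $L=o(\ln^2N)$. ∎

## Appendix E: Fundamental lemmas

**Lemma 2 (Concentration [18, Theorem 5.17]).** Let $V_1,\dots,V_L$ be independent and Haar distributed on unitary or special unitary groups of sizes at least $n\ge3$. Let $F$ be $\Lambda$-Lipschitz for the distance $(\sum_l\|V_l-V_l'\|_{\rm HS}^2)^{1/2}$. Then $F-\mathbb EF$ is $C\Lambda/\sqrt n$-subgaussian.

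**Lemma 3 (Chaining).** Let $X$ be one of the following processes on $\mathbb S$:

- (a) $X(x)=F(U_1x,\dots,U_Lx)-\mathbb EF(U_1x,\dots,U_Lx)$, where $F$ is $\Lambda$-Lipschitz on $\mathbb S^L$ for the Euclidean distance and is invariant under a common phase;
- (b) a centered Gaussian field with $\mathbb EX(x)^2\le C\Lambda^2/N$ and $\mathbb E(X(x)-X(x'))^2\le C\Lambda^2|x-x'|^2/N$.

Then, for $0<\delta\le2$,
$$\mathbb E\sup_x|X(x)|^2\le C\Lambda^2,\qquad\mathbb E\sup_{|x-x'|\le\delta}|X(x)-X(x')|\le C\Lambda\delta\sqrt{\ln(6/\delta)} .$$
Case (b) includes $\sum_pb_pG_p$, with $\Lambda^2=\sum_pp\,b_p^2$.

*Proof:* The sphere has $\eta$-nets of size $(3/\eta)^{2N}$ for $\eta\le1$. By Dudley's inequality [19, Ch. 8], it suffices to show that $X(x)$ is $C\Lambda/\sqrt N$-subgaussian and that $X(x)-X(x')$ is $C\Lambda|x-x'|/\sqrt N$-subgaussian. This is immediate in case (b).

In case (a), the first property is Lemma 2. For the second, we use Schechtman's argument [20]. Adjust the phase of $x'$ so that $\langle x,x'\rangle\ge0$. Then $m=(x+x')/2$ and $d=(x-x')/2$ are orthogonal. Given the vectors $U_lm$, the vectors $U_ld$ are independent and uniform on spheres of radius $|d|$ in $(U_lm)^\perp$. The increment is an odd, $2\Lambda$-Lipschitz function of them, so Lemma 2 applies in dimension $N-1$.

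The last assertion follows from $1-|\langle x,x'\rangle|^{2p}\le p\,|x-x'|^2$. ∎

**Lemma 4 (Small Gram matrices, cf. [5]).** For $1\le j\le N$, let $\eta_j^2=(j/N)\ln(eNL/j)$. Then $\mathbb E\Delta_j\le C(\eta_j+\eta_j^2)$.

*Proof:* Fix $S$ with $|S|=j$ and a unit vector $b\in\mathbb C^S$. The norm $r$ of $\sum_{(l,i)\in S}b_{li}u_{li}$ is $1$-Lipschitz in $(U_1,\dots,U_L)$, and $\mathbb Er^2=1$. By Lemma 2, $r-1$ is $C/\sqrt N$-subgaussian.

Moreover, $\|\mathrm{Gram}_S-I\|\le2\max|r^2-1|$, where $b$ runs over a $1/4$-net of size at most $9^{2j}$. The maximum of $|r-1|$ over these nets and over the $\binom{NL}j$ sets $S$ has $L^2$ norm at most $C\eta_j$. ∎

**Lemma 5 (Limiting covariance).** Let $n/N\to1$, with $n\le N$, and let $V$ be a Haar unitary of size $n$. Let $y,y'$ lie in the unit ball of $\mathbb C^n$, with $|y|,|y'|\to1$. Then
$$N\operatorname{Cov}\big(f(Vy),f(Vy')\big)-\xi_R(|\langle y,y'\rangle|)\to0 .$$

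*Proof:* We may assume that $\langle y,y'\rangle\to q$. Let $\omega_1,\dots,\omega_n$ be independent standard complex Gaussian row vectors of length $2$, and let $\Sigma=n^{-1}\sum_i\omega_i^{\mathsf H}\omega_i$. Choose $b,b'\in\mathbb C^2$ with the same Gram matrix as $\sqrt{N/n}\,y$ and $\sqrt{N/n}\,y'$.

The coordinates of $\sqrt NVy$ and $\sqrt NVy'$ have the joint law of $\omega_i\hat b$ and $\omega_i\hat b'$, where $\hat b=\Sigma^{-1/2}b$ and $\hat b'=\Sigma^{-1/2}b'$. We have $\hat b-b=O_P(n^{-1/2})$ and
$$|\hat b|^2-|b|^2=-\frac1n\sum_i\big(|\omega_ib|^2-|b|^2\big)+O_P(1/n).$$

Let $w$ be a standard complex Gaussian variable, and put $m(v)=\mathbb E\psi(\sqrt v\,w)$, which is smooth for $v>0$. Define
$$\nu_n(b)=n^{-1/2}\sum_i\big(\psi(\omega_ib)-m(|b|^2)\big).$$
The gradient of $\nu_n$ is $O_P(1)$ at $b$ and is $O_P(\sqrt n)$-Lipschitz. Hence $\nu_n(\hat b)-\nu_n(b)=o_P(1)$. Up to a deterministic shift and an error $o_P(1)$, the variable $Nf(Vy)/\sqrt n$ therefore equals
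$$n^{-1/2}\sum_i\Big(\psi(\omega_ib)-m(|b|^2)-m'(|b|^2)\big(|\omega_ib|^2-|b|^2\big)\Big).$$

Now $m(1)=\mathbb E\psi(w)$ and $m'(1)=\mathbb E[\psi(w)(|w|^2-1)]$. In the limit, the summand is thus $\psi$ with its Laguerre components of degrees $0$ and $1$ removed. The same holds for $y'$.

Standard complex Gaussian variables $w,w'$ with correlation $q$ satisfy $\mathbb E\,\mathsf L_p(|w|^2)\mathsf L_{p'}(|w'|^2)=\delta_{pp'}|q|^{2p}$. The central limit theorem gives a jointly Gaussian limit with covariance $\xi_R(|q|)$. By Lemma 2, the centered variables are uniformly subgaussian, so their covariance converges as well. ∎

## Appendix F: Related results

**Theorem 5 (Ground state of spherical spin glasses [12], [13]).** Let $\zeta$ be a polynomial of degree at least two with nonnegative coefficients. Let $X_n$ be the centered Gaussian field on the unit sphere of $\mathbb R^n$ with covariance $\zeta(\langle z,z'\rangle)/n$. Then
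$$\lim_{n\to\infty}\mathbb E\max X_n=\frac12\inf_{\phi\in\mathcal C}\Big\{\zeta'(0)\phi(0)+\int_0^1\Big(\zeta''\phi+\frac1\phi\Big)dq\Big\}.$$

The cited statements have a deterministic external field $h$ in place of the linear term of $\zeta$. By rotation invariance and the law of large numbers, the two versions agree when $h^2=\zeta'(0)$. The constant term of $\zeta$ does not affect the expectation.

**Theorem 6 (Ultrametricity [21]).** Let $(r_{ll'})_{l,l'\ge1}$ be a bounded, symmetric, nonnegative definite random array with constant diagonal, whose law is invariant under finite permutations of the indices. Suppose that, for every $n\ge2$, the conditional law of $r_{1,n+1}$ given $(r_{ll'})_{l,l'\le n}$ is
$$\frac1n\Big(\mathrm{Law}(r_{12})+\sum_{l=2}^n\delta_{r_{1l}}\Big).$$
Then $r_{23}\ge\min(r_{12},r_{13})$ almost surely.
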